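\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,slashed}
\numberwithin{equation}{section}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\LQ}{\Lambda_{\rm QCD}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\begin{center}
{\Large HQET and the Electromagnetic Correction to\\[4pt]
$B\to D^*\ell\bar\nu_\ell$ at Zero Recoil}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}
\begin{quotation}
\noindent The heavy quark symmetry prediction for $B\to D^*\ell\bar\nu_\ell$
at zero recoil is extended to order $\alpha$. For the spectrum summed over
photons, the full correction in the heavy quark limit contains no hadronic
parameter, and it is obtained in closed form as a function of $m_c/m_b$. For
a weighted average of charged and neutral $B$ decay, the terms of order
$\alpha\LQ/m_{c,b}$ are also absent, apart from $SU(3)$ violation in the quark
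sea. The electroweak factor in the determination of $|V_{cb}|$ from this
average is $1.015$, with an estimated uncertainty of $0.002$. The customary
short distance value is $1.0066$.
\end{quotation}

\section{Introduction}

Heavy quark effective theory (HQET) normalizes the $B\to D^*\ell\bar\nu_\ell$
rate at zero recoil, and this gives a determination of $|V_{cb}|$. When Wise
reviewed the method~\cite{wise}, the strong interaction corrections to the
normalization were uncertain by 5\%. Lattice QCD has since reduced this to
the percent level, where electromagnetism matters. In this paper I calculate
the order $\alpha$ correction to the normalization.

Section 2 describes earlier work and states the result. Sections 3 and 4 show
that the correction equals that for free quark decay, up to power suppressed
terms whose order is identified. Sections 5 and 6 contain the quark level
calculation, and Section 7 gives the consequences for $|V_{cb}|$. Corrections
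to the shape of the spectrum away from zero recoil are not calculated here.

\section{$|V_{cb}|$ and the Electroweak Factor at Zero Recoil}

Let $\Gamma$ be the rate for $B\to D^*\ell\bar\nu_\ell$ accompanied by photons
of any energy, and let $w=E_{D^*}/m_{D^*}$ in the $B$ rest frame. The $D^*$ is
treated as stable, and powers of the lepton mass are neglected. The
electroweak factor $\eta_q$ is defined by
\begin{equation}\label{def}
\lim_{w\to1}\frac{1}{\sqrt{w^2-1}}\frac{d\Gamma}{dw}
=\frac{G_F^2|V_{cb}|^2}{4\pi^3}\,m_{D^*}^3\,\Delta^2\,
{\cal F}(1)^2\,\eta_q^2 ,\qquad \Delta=m_B-m_{D^*}.
\end{equation}
Here $G_F$ is taken from muon decay, the meson masses are the physical ones,
and ${\cal F}(1)=h_{A_1}(1)$ is the form factor in pure QCD. The label is
$q=u$ for $B^-\to D^{*0}$ and $q=d$ for $\bar B^0\to D^{*+}$. Heavy quark
symmetry gives ${\cal F}(1)=1$ up to perturbative corrections~\cite{iw,sv},
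and by Luke's theorem~\cite{luke} the power corrections begin at second order.

Ref.~\cite{wise} has $\eta_q=1$ and ${\cal F}(1)=0.91\pm0.05$. Present
analyses take ${\cal F}(1)$ from the lattice and include Sirlin's short
distance logarithm~\cite{sirlin}, which gives $\eta_q=1.0066$. The neutral $B$
rate is sometimes multiplied further by the Coulomb factor for point
particles, $1+\pi\alpha$~\cite{am}, which raises $\eta_d$ to $1.018$. In
Ref.~\cite{fnal} an uncertainty of 0.5\% in $|V_{cb}|$ is assigned to QED. A
recent global analysis allows the ratio of the neutral and charged rates to
vary by the full amount $\pi\alpha$~\cite{js}.

Several parts of the problem have been studied. Long distance corrections have
been calculated with pointlike mesons~\cite{pointlike}. Beneke, B\"oer,
Finauri and Vos derived a factorization formula at large recoil, where the
effect of soft photons is absorbed into an unknown form factor~\cite{bbfv}.
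Papucci, Trickle and Wise used heavy quark symmetry to reduce the emission of
photons softer than $m_c$ to four new functions~\cite{ptw}. Bigi, Bordone,
Gambino, Haisch and Piccione calculated the order $\alpha$ matrix elements for
free quark decay, and integrated them numerically for the inclusive width and
the lepton spectrum~\cite{bigi}. Voloshin related the Coulomb interaction of
the lepton with the spectator to the isospin splittings of the meson
masses~\cite{voloshin}. To my knowledge the absolute value of $\eta_q$ at
order $\alpha$ has not been obtained without a model.

The result of this paper concerns the average
$\bar\eta^2=(\eta_u^2+2\eta_d^2)/3$. For large quark masses with $z=m_c/m_b$
fixed,
\begin{equation}\label{main}
\bar\eta^2=1+\frac{\alpha}{2\pi}\left[4\ln\frac{M_Z}{m_b}+C(z)\right]
+\epsilon_{\rm sea}
+O\!\left(\alpha\alpha_s,\ \alpha\frac{\LQ^2}{m_c^2},\ \alpha^2\right),
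\end{equation}
where
\begin{align}\label{C}
C(z)={}&\frac{29}{4}+\frac{2\pi^2}{9}+\frac23\left[\Li(z)+\ln^2z\right]
+\frac{4z^2\ln z}{3(1-z)}+\frac{1-14z+4z^2}{3z}\ln(1-z)\notag\\
&+\frac{(1-z)(19+4z)}{27z}+\frac{(1-z)^2(4+z^2)}{81z^2}.
\end{align}
The term $\epsilon_{\rm sea}$ comes from photons attached to closed light
quark loops. It is at most of order $\alpha\LQ/m_c$, it vanishes in the limit
of $SU(3)$ flavor symmetry, and it is suppressed by $1/N_c$. Each of
$\eta_u^2$ and $\eta_d^2$ differs from $\bar\eta^2$ only at order
$\alpha\LQ/m_c$. Throughout, orders of magnitude refer to the usual HQET power
counting and hold up to logarithms.

\section{Luke's Theorem at Order $\alpha$}

The spectrum summed over photons is infrared finite at each $w$, and the limit
in eq.~(\ref{def}) is found by putting the $D^*$ at rest. A photon mass
$\lambda$ and the lepton mass $m$ regulate the separate contributions.

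The weak vertex contains no light quark field. Gauge invariance therefore
requires only $Q_b=Q_c+Q_\ell$, and the charges in the light quark current
$j^\mu=\sum_{f=u,d,s}Q_f\bar f\gamma^\mu f$ can be regarded as free
parameters. At order $\alpha$,
\begin{equation}
\eta_q^2=1+\delta^{(0)}+\delta_q^{(1)}+\delta_q^{(2)},
\end{equation}
where the superscript is the degree in the light quark charges. Each term is
separately gauge invariant and infrared finite.

One property of the static limit is used repeatedly. The position of a static
quark is conserved. The space of states is then a product of three factors,
describing this position, the heavy quark spin and flavor, and the light
degrees of freedom around the heavy quark. A bilinear $\bar h_v\Gamma h_v$,
whether or not it changes flavor, acts as the identity on the third factor.
Consider a time ordered product of such bilinears with a single other operator
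$X$, taken between ground state mesons. The light degrees of freedom are in
their ground state both before and after $X$ acts. Hence only the ground state
matrix element of $X$ occurs.

The term $\delta_q^{(2)}$ is the correction in a theory where the photon
couples only to light quarks. In that theory the photon is one more light
degree of freedom, heavy quark symmetry is unbroken, and Luke's theorem
applies as it stands. A state containing a real photon is an excited state of
the light degrees of freedom, so its amplitude at zero recoil is of order
$1/m_{c,b}$. Thus $\delta_q^{(2)}=O(\alpha\LQ^2/m_c^2)$.

The term $\delta^{(0)}$ is the correction in a theory where the photon couples
only to $b$, $c$ and $\ell$. Match this theory onto HQET. Hard virtual photons
and gluons contribute to the coefficients. Emission of an energetic photon
takes a heavy quark far off shell, and so gives an operator that is local in
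the hadronic fields. The coupling of soft photons in the leading Lagrangian is
removed by the standard redefinition
\begin{equation}
h_v^{(Q)}(t,\vec x)\to
\exp\Big[-ieQ_Q\int^t dt'\,A^0(t',\vec x)\Big]\,h_v^{(Q)}(t,\vec x).
\end{equation}
After this step the leading Lagrangian does not connect hadrons with leptons
or photons. Every other operator is the product of a QCD operator and an
operator made from leptons and photons. Through order $1/m_{c,b}$, dimensional
analysis allows three kinds of QCD factor, and an amplitude contains at most
one factor of the second or third kind.
\begin{enumerate}
\item The bilinears $\bar h_v\Gamma h_v$. These occur in the leading weak
operators, with or without an energetic photon, and in terms like the coupling
to the heavy quark magnetic moment. Their matrix elements are those of a free
quark.
\item The operators $\bar h_v\Gamma iD^\mu h_v$. These occur in the subleading
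weak operators and in the part of the kinetic energy that is linear in the
photon field. The time component vanishes by the equation of motion. The space
components equal the total momentum, as they would for a free quark, minus an
operator acting on the light degrees of freedom. The latter has odd parity, so
its ground state matrix element is zero.
\item The kinetic and chromomagnetic operators of pure QCD. The ground state
matrix element of their sum consists of the free quark recoil energy and a
shift of the meson mass. The shift is accounted for by using physical masses
in the kinematics.
\end{enumerate}
So through order $1/m_{c,b}$ the radiative and nonradiative amplitudes are
those of a free quark, acting on the heavy quark spin in the meson.

The binding energy $\bar\Lambda$ cannot enter through the kinematics either.
The energy released to the leptons and the photon is
$\Delta=m_b-m_c+O(\LQ^2/m_c)$. The normalization of the meson states and the
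$D^*$ phase space are the same with and without a photon, and they are already
displayed in eq.~(\ref{def}). Therefore
\begin{equation}\label{d0}
\delta^{(0)}=\frac{\alpha}{2\pi}(V+R)
+O\!\left(\alpha\alpha_s,\ \alpha\LQ^2/m_c^2\right),
\end{equation}
where $V$ and $R$ are the virtual and real corrections for a free $b$ quark
decaying to a $c$ quark at rest, with the spins projected on $B\to D^*$.

In the remaining term $\delta_q^{(1)}$ the current $j^\mu$ appears once. It is
attached either to the spectator line or to a closed loop of flavor $f$.
Isospin symmetry of QCD gives
\begin{equation}
\delta_q^{(1)}=Q_q\,\delta_{\rm val}+(Q_u+Q_d)\,\delta_{{\rm loop},u}
+Q_s\,\delta_{{\rm loop},s}.
\end{equation}
Since $Q_u+2Q_d=0$, the valence term drops out of $\bar\eta^2$ to all orders
in $1/m_{c,b}$. What is left is
\begin{equation}\label{sea}
\epsilon_{\rm sea}=\tfrac13\big(\delta_u^{(1)}+2\delta_d^{(1)}\big)
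=\tfrac13\big(\delta_{{\rm loop},u}-\delta_{{\rm loop},s}\big).
\end{equation}
This vanishes for $m_s=m_{u,d}$, and the quark loop costs a factor of $1/N_c$.
The next section shows that it also vanishes in the heavy quark limit. The
idea of forming a combination protected by both symmetries is familiar from
Grinstein's double ratio~\cite{grinstein}.

\section{Photon Exchange with the Light Degrees of Freedom}

I first record the lowest order amplitude. Let $l$ and $n$ be the two
component spinors of the lepton and the antineutrino, whose energies are $E$
and $E'$. As a matrix in the heavy quark spin, the amplitude is proportional
to
\begin{equation}\label{born}
T_0=\bar\sigma^\mu\,(l^\dagger\bar\sigma_\mu n)=2(l^\dagger n-n\,l^\dagger)
=4\sqrt{EE'}\,\chi\chi'^\dagger .
\end{equation}
The unit spinors $\chi$ and $\chi'$ have spin along the lepton and
antineutrino momenta, and a phase has been dropped. Since $T_0/2$ is the
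adjugate of $n\,l^\dagger$, for any $2\times2$ matrix $X$
\begin{equation}\label{rule}
l^\dagger\to l^\dagger X\qquad\hbox{implies}\qquad T_0\to(\tr X-X)\,T_0 .
\end{equation}
Without a photon the leptons are back to back and $E=E'=\Delta/2$. Take the
lepton momentum $\vec p$ along the third axis. Then $T_0$ turns a $b$ quark
with spin down into a $c$ quark with spin up, and the light degrees of freedom
have spin up.

Now take the static limit, keeping $\Delta/\LQ$ arbitrary for the moment. By
the argument of Section 3, $j^\mu$ can be replaced by its ground state matrix
element. This is independent of time, and in particular it is the same before
and after the decay. With the heavy quark at the origin its Fourier transform
is
\begin{equation}
j^0(\vec k)=F_q(k),\qquad
\vec j(\vec k)=i\,\vec k\times\vec\tau\;G_q(k),
\end{equation}
where $\vec\tau/2$ is the spin of the light degrees of freedom and
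$F_q(0)=-Q_q$. The elastic form factors $F_q$ and $G_q$ are real.

A static current does not radiate. Its interaction with the heavy quark shifts
the meson mass by $Q_QU_q$, where
\begin{equation}\label{U}
U_q=\frac{2\alpha}{\pi}\int_0^\infty dk\,F_q(k).
\end{equation}
Its only other effect is to distort the lepton wave function at the origin.
The Hamiltonian of a left-handed lepton is
$-\vec\sigma\cdot\vec p+eQ_\ell(A^0+\vec\sigma\cdot\vec A)$, and first order
perturbation theory gives $l^\dagger\to l^\dagger(1+X)$ with
\begin{equation}
X=4\pi\alpha\int\frac{d^3k}{(2\pi)^3}\,
\frac{F_q+i\vec\sigma\cdot(\vec k\times\vec\tau)\,G_q}{k^2+\lambda^2}\;
\frac{E-\vec\sigma\cdot\vec p+\vec\sigma\cdot\vec k}
{k^2-k\Delta\cos\theta-i0}.
\end{equation}
Here $\theta$ is the angle between $\vec k$ and $\vec p$.

Average over the azimuth and use $l^\dagger\sigma_3=-l^\dagger$. The numerator
multiplying $F_q$ becomes $\Delta-k\cos\theta$. In the numerator multiplying
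$G_q$, the part with $E-\vec\sigma\cdot\vec p$ vanishes and the rest is
\begin{equation}
-k^2\left[\sin^2\theta\;\sigma_3\tau_3
+\tfrac12(1+\cos^2\theta)(\sigma_1\tau_1+\sigma_2\tau_2)\right].
\end{equation}
The spin flip part does not interfere with the lowest order amplitude, and in
the other part $\sigma_3\tau_3=-1$. With $\kappa=k/\Delta$, the two principal
value integrals over $\cos\theta$ are equal,
\begin{equation}
\left\langle\frac{1-\kappa\cos\theta}{\kappa(\kappa-\cos\theta)}\right\rangle
=\left\langle\frac{\sin^2\theta}{\kappa(\kappa-\cos\theta)}\right\rangle
=K(\kappa)\equiv1+\frac{1-\kappa^2}{2\kappa}
\ln\left|\frac{1+\kappa}{1-\kappa}\right| .
\end{equation}
Twice the real part of the correction to the amplitude is therefore
\begin{equation}\label{d1}
\delta_q^{(1)}=\frac{4\alpha}{\pi\Delta}\int_0^\infty dk\,K(k/\Delta)
\left[F_q(k)+\frac{k^2}{\Delta}G_q(k)\right]+O(\alpha\LQ/m_c).
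\end{equation}
The kernel falls from $K(0)=2$ to $2/(3\kappa^2)$ at large $\kappa$, and its
integral is $\pi^2/4$. A constant $F_q$ would give $\pi\alpha F_q(0)$. Since
$F_d(0)-F_u(0)=1$, this is the Coulomb factor of Ref.~\cite{am}. It is
appropriate when $\Delta\ll\LQ$.

In $B$ decay $\Delta\gg\LQ$. The current $j^\mu$ is a flavor octet, because
$Q_u+Q_d+Q_s=0$. At short distances from the heavy quark it can therefore only
give operators containing light quark fields or, by chiral symmetry, two powers
of the light quark masses. Their dimension exceeds that of $\bar h_vh_v$ by at
least two. Hard photons, real or virtual, attached to $j^\mu$ are consequently
power suppressed, and $F_q$ and $kG_q$ fall at least as fast as $1/k^2$. The
functions $K$ and $\kappa K$ are bounded, so the limit of large $\Delta$ can be
taken under the integral in eq.~(\ref{d1}). Its leading term is
\begin{equation}\label{large}
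\delta_q^{(1)}=\frac{4U_q}{\Delta}+O(\alpha\LQ/m_c).
\end{equation}
The electric term in this limit, and its connection with the mass shift
(\ref{U}), are due to Voloshin~\cite{voloshin}.

For fixed $z$ both terms in eq.~(\ref{large}) are of order $\alpha\LQ/m_c$.
This establishes the statements in Section 2 about $\epsilon_{\rm sea}$ and
about the separate factors $\eta_u$ and $\eta_d$. It remains to calculate $V$
and $R$.

\section{Virtual Photons in $b\to c\ell\bar\nu_\ell$}

I use the following form of Sirlin's result~\cite{sirlin,carrasco}. With $G_F$
from muon decay, the order $\alpha$ amplitude of the standard model equals that
of the four fermion theory, multiplied by $1+(\alpha/\pi)\ln(M_Z/M_W)$,
provided the Feynman gauge photon propagator is regulated by
$1/k^2\to1/k^2-1/(k^2-M_W^2)$. The regulated amplitude depends on $M_W$ through
$(\alpha/\pi)\ln M_W$, as eqs.~(\ref{dip}) and (\ref{Vcl}) confirm. So one can
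omit the prefactor and use $M_Z$ as the regulator mass. The calculation is four
dimensional, and Fierz identities can be used freely.

Charge conservation lets the self energies be shared among the three pairs of
charged particles,
\begin{equation}\label{dip}
V=Q_bQ_cV_{bc}+Q_bQ_\ell V_{b\ell}-Q_cQ_\ell V_{c\ell}
=-\tfrac29V_{bc}+\tfrac13V_{b\ell}+\tfrac23V_{c\ell}.
\end{equation}
Here $(\alpha/4\pi)V_{ij}$ is the real part of the relative vertex correction
for unit charges, plus $(\delta Z_i+\delta Z_j)/2$. For a fermion of mass $M$,
\begin{equation}\label{Z}
\delta Z=-\frac{\alpha}{4\pi}
\left[\ln\frac{M_Z^2}{M^2}+2\ln\frac{\lambda^2}{M^2}+\frac92\right].
\end{equation}

Consider a vertex $\Gamma$ with incoming momentum $P$ and outgoing momentum
$p$. On shell, the numerator of the loop integral is
$(2p^\alpha+\gamma^\alpha\slashed k)\Gamma(2P_\alpha+\slashed k\gamma_\alpha)$.
Combining denominators and doing one of the two parameter integrals gives
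\begin{align}\label{master}
\delta\Gamma=-\frac{\alpha}{4\pi}\int_0^1dy\,\bigg\{&\frac{1}{P_y^2}
\Big[2p\cdot P\,\ln\frac{P_y^2}{\lambda^2}\;\Gamma
-2\slashed P\slashed P_y\Gamma-2\Gamma\slashed P_y\slashed p
+\tfrac12\gamma^\alpha\slashed P_y\Gamma\slashed P_y\gamma_\alpha\Big]\notag\\
&-\tfrac14\gamma^\alpha\gamma^\beta\Gamma\gamma_\beta\gamma_\alpha
\Big[\ln\frac{M_Z^2}{P_y^2}-\frac12\Big]\bigg\},
\end{align}
where $P_y=yP+(1-y)p$.

For the $bc$ pair, $P=m_bv$ and $p=m_cv$, and only
$\Gamma=\vec\gamma\gamma_5$ contributes. Eqs.~(\ref{Z}) and (\ref{master})
reproduce the function known from the one loop QCD correction~\cite{sv},
\begin{equation}\label{Vbc}
V_{bc}=-3\,\frac{1+z}{1-z}\ln z-8 .
\end{equation}

For the other two pairs let $p$ be the lepton momentum, $P^2=M^2$ and
$\rho=2p\cdot P/M^2$. Put $d_y=y+(1-y)\rho$. For small lepton mass one can set
$P_y^2=M^2yd_y+m^2$, and between the spinors
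\begin{equation}
\slashed P\slashed P_y\Gamma\to M^2d_y\,\Gamma,\qquad
\Gamma\slashed P_y\slashed p\to y\,(M^2\rho\,\Gamma-M\,\Gamma\slashed p).
\end{equation}
The integrals needed are
\begin{gather}
J=\int_0^1\frac{dy}{d_y}=-\frac{\ln\rho}{1-\rho},\qquad
\int_0^1dy\,\frac{M^2d_y}{P_y^2}=\ln\frac{\rho M^2}{m^2},\qquad
\int_0^1dy\,\ln\frac{P_y^2}{M^2}=\rho J-2,\notag\\
\int_0^1dy\,\frac{\rho M^2}{P_y^2}\ln\frac{P_y^2}{\lambda^2}
=2\ln\frac{\rho M}{m}\ln\frac{M^2}{\lambda^2}-2\ln^2\frac Mm
+2\ln^2\rho+2\Li(1-\rho).
\end{gather}
The first two terms of eq.~(\ref{master}) and the wave function factors are
common to all $\Gamma$. In units of $-\alpha/4\pi$ their sum is $N\Gamma$, with
\begin{gather}
N=S\Big(\ln\frac{\rho M}{m},\,\ln\frac{\rho M}{\lambda}\Big)
+3\ln\rho+2\Li(1-\rho)+\frac92+\ln\frac{M_Z^2}{M^2},\notag\\
S(L,L_\lambda)=4(L-1)L_\lambda-2L^2-L .
\end{gather}
Adding the remaining terms gives, in the same units,
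\begin{align}
\gamma^\mu P_L:\quad&\Big[N-\rho J-\frac12-\ln\frac{M_Z^2}{M^2}\Big]
\gamma^\mu P_L+\frac2M\int_0^1\frac{dy}{d_y}
\big[(1+y)p^\mu-yP^\mu\big]P_R,\label{vec}\\
P_R:\quad&\Big[N+2\rho J-4-4\ln\frac{M_Z^2}{M^2}\Big]P_R .\label{sca}
\end{align}
The dependence of the coefficients of $\gamma^\mu P_L$ in eq.~(\ref{vec}) and
of $P_R$ in eq.~(\ref{sca}) on $\rho$ agrees, apart from regulator logarithms,
with the functions $h$ and $g$ of Ref.~\cite{bbfv}. From here on
$L=\ln(\Delta/m)$, $L_\lambda=\ln(\Delta/\lambda)$ and $S=S(L,L_\lambda)$.

For the $b\ell$ pair, write the weak operator as
$(\bar\ell\gamma^\mu P_Lb)(\bar c\gamma_\mu P_L\nu)$ and use eq.~(\ref{vec})
with $M=m_b$ and $\rho=1-z$. In the spin configuration described below
eq.~(\ref{rule}), a term $a^\mu P_R$ gives $(a^0+a^3)/2$ times the lowest order
amplitude. The last term of eq.~(\ref{vec}) thus contributes
$\int dy\,(2\rho-d_y)/d_y=2\rho J-1$, and
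\begin{equation}\label{Vbl}
V_{b\ell}=-S-\Big(4-\frac1z\Big)\ln(1-z)-2\Li(z)-3 .
\end{equation}

For the $c\ell$ pair, the weak operator is proportional to
$(\bar\ell P_Rc^C)(\overline{\nu^C}P_Lb)$, where $C$ denotes charge
conjugation. Eq.~(\ref{sca}) applies with $P=-m_cv$, so that $M=m_c$ and
$\rho=1-1/z-i0$. The real parts are
\begin{equation}
{\rm Re}\,S(L-i\pi,L_\lambda-i\pi)=S-2\pi^2,\qquad
{\rm Re}\,\Li(1/z)=\frac{\pi^2}{3}-\frac12\ln^2z-\Li(z),
\end{equation}
and hence
\begin{equation}\label{Vcl}
V_{c\ell}=-S+6\ln\frac{M_Z}{m_c}+\frac{4\pi^2}{3}-(5-2z)\ln\frac{1-z}{z}
+\ln^2z+2\Li(z)-\frac12 .
\end{equation}

\section{Real Photons and the $D^*$ Final State}

In this section $\Delta=1$. Let $p$, $p'$ and $k$ be the lepton, antineutrino
and photon momenta, and define
\begin{equation}
u=2p\cdot k,\qquad t=2p'\cdot k,\qquad x=2k^0=u+t,\qquad \bar x=1-x .
\end{equation}
Then $x_\ell\equiv2E=1-t$ and $x_\nu\equiv2E'=1-u$. Use transverse
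polarization vectors in the $B$ rest frame. Both quarks are at rest, so they
radiate only through their magnetic moments, which are measured by
\begin{equation}\label{mu}
\mu_c=\frac{Q_c\Delta}{m_c}=\frac{2(1-z)}{3z},\qquad
\mu_b=\frac{Q_b\Delta}{m_b}=-\frac{1-z}{3}.
\end{equation}

Take the photon along the third axis and write
$\Sigma=\vec\varepsilon^{\,*}\cdot\vec\sigma$. With the help of
eq.~(\ref{rule}), the three diagrams add up to $eT$, where
\begin{equation}
T=\frac{\mu_c}{2}\Sigma(1-\sigma_3)T_0+\frac{\mu_b}{2}T_0(1-\sigma_3)\Sigma
+\frac1u\Big[2\vec p\cdot\vec\varepsilon^{\,*}
+\frac x2\,\Sigma(1-\sigma_3)\Big]T_0 .
\end{equation}
This is exact in the photon energy. The spinors in eq.~(\ref{born}) are
$\chi=(\mathsf c,\mathsf s)$ and $\chi'=(\mathsf c',-\mathsf s')$, where the
sines and cosines of the half angles obey
\begin{equation}
\mathsf s^2=\frac{u}{xx_\ell},\qquad \mathsf c^2=\frac{t\bar x}{xx_\ell},\qquad
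\mathsf s'^2=\frac{t}{xx_\nu},\qquad \mathsf c'^2=\frac{u\bar x}{xx_\nu}.
\end{equation}
For the two helicities $\Sigma=(\sigma_1\pm i\sigma_2)/\sqrt2$. With
$\chi_\uparrow=(1,0)$, the amplitudes are
\begin{align}
T_+&=\sqrt{8x_\ell x_\nu}\,\Big[\frac{\mathsf c}{x\mathsf s}\chi
+\mathsf s\Big(\frac xu+\mu_c\Big)\chi_\uparrow\Big]\chi'^\dagger,\notag\\
T_-&=\sqrt{8x_\ell x_\nu}\;\chi\Big[\frac{\mathsf c}{x\mathsf s}\chi'
-\mu_b\,\mathsf s'\chi_\uparrow\Big]^\dagger .
\end{align}

The $B$ is a spin singlet. The squared amplitude summed over $D$ and $D^*$ is
therefore $\frac12\tr T^\dagger T$, and that for the $D$ alone is
$|\frac12\tr T|^2$. Call their sums over photon helicity $4W_1$ and $4W_2$.
Then
\begin{align}
W_1={}&x_\nu\Big[\frac{2x_\ell t\bar x}{ux^2}+\frac{2t\bar x}{ux}+\frac xu
+2\mu_c\Big(1+\frac{t\bar x}{x^2}\Big)+\mu_c^2\frac ux\Big]
+x_\ell\Big[-2\mu_b\frac{t\bar x}{x^2}+\mu_b^2\frac tx\Big],\notag\\
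W_2={}&\frac{\bar x}{2x^2}\Big[u^2(1+\mu_c)^2+t^2(1+\mu_b)^2\Big].
\end{align}
As a check, for $Q_b=0$ and $Q_c=1$ the function $W_1$ agrees with the zero
recoil limit of the spin summed matrix element in Ref.~\cite{bigi}.

Without a photon, $\frac12\tr T_0^\dagger T_0=2$. The ratio of three body to two
body phase space is $du\,dt/16\pi^2$. Relative to the lowest order rate
$\Gamma_0$, the radiative $D^*$ rate at zero recoil is thus
\begin{equation}
\frac{d\Gamma}{\Gamma_0}=\frac{\alpha}{2\pi}(W_1-W_2)\,du\,dt .
\end{equation}
Put $u=x\zeta$ and $t=x\bar\zeta$ with $\bar\zeta=1-\zeta$, so that
$du\,dt=x\,dx\,d\zeta$. In terms of the splitting function
${\cal P}(x)=(1+\bar x^2)/x$,
\begin{align}
xW_1={}&(1-x\zeta)\Big[\frac{{\cal P}(x)}{\zeta}-\frac{2\bar x}{x}
+2\bar x\bar\zeta+2\mu_c(x+\bar x\bar\zeta)+\mu_c^2x\zeta\Big]\notag\\
&+(1-x\bar\zeta)\,\bar\zeta\,\big[\mu_b^2x-2\mu_b\bar x\big].
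\end{align}

The lepton mass matters only in the collinear region $u\sim m^2$. There the
usual collinear factorization replaces ${\cal P}/u$ by
${\cal P}/u-2m^2/u^2$, with $u\ge m^2x/\bar x$. This turns
${\cal P}\int d\zeta/\zeta$ into ${\cal P}\,(2L+\ln\bar x)-2\bar x/x$. The
photon spectrum is $d\Gamma/\Gamma_0=(\alpha/2\pi)f(x)\,dx$, with
\begin{align}\label{spec}
f(x)={}&{\cal P}(x)\,(2L+\ln\bar x)-\frac{4\bar x}{x}-x^2-\frac{x\bar x}{3}
+\mu_c\Big(1+\frac{2x\bar x}{3}\Big)-\mu_b\,\bar x\Big(1-\frac{2x}{3}\Big)
\notag\\
&+(\mu_c^2+\mu_b^2)\Big(\frac x2-\frac{x^2}{3}\Big)
-\frac{x\bar x}{6}\Big[(1+\mu_c)^2+(1+\mu_b)^2\Big].
\end{align}
For small $x_0$ its integral is
\begin{equation}
\int_{x_0}^1f\,dx=-4(L-1)\ln x_0-3L-\frac{\pi^2}{3}+\frac{173}{36}
+\frac{19}{18}\mu_c-\frac49\mu_b+\frac{\mu_c^2+\mu_b^2}{9}.
\end{equation}

Photons with $x<x_0$ are emitted by the lepton and by a unit charge created at
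rest. This is the soft photon integral of beta decay~\cite{ks}, which in the
same units is
\begin{equation}
4(L-1)(L_\lambda+\ln x_0)-2L^2+2L+2-\frac{\pi^2}{3}.
\end{equation}
The sum of the last two expressions is
\begin{equation}\label{R}
R=S+\frac{245}{36}-\frac{2\pi^2}{3}+\frac{19}{18}\mu_c-\frac49\mu_b
+\frac{\mu_c^2+\mu_b^2}{9}.
\end{equation}

Now insert eqs.~(\ref{Vbc}), (\ref{Vbl}) and (\ref{Vcl}) into
eq.~(\ref{dip}). This gives
\begin{align}\label{V}
V={}&-S+4\ln\frac{M_Z}{m_b}+\frac49+\frac{8\pi^2}{9}
+\frac23\left[\Li(z)+\ln^2z\right]\notag\\
&+\frac{4z^2\ln z}{3(1-z)}+\frac{1-14z+4z^2}{3z}\ln(1-z).
\end{align}
All dependence on the photon and lepton masses is in $S$, and it cancels in
$V+R$. Using eq.~(\ref{mu}), $V+R=4\ln(M_Z/m_b)+C(z)$. Together with
eqs.~(\ref{d0}), (\ref{sea}) and (\ref{large}), this completes the derivation
of eq.~(\ref{main}).

\section{$|V_{cb}|$ From the Spectrum Summed Over Photons}

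Take $\alpha=1/137.04$ and $m_b=4.8$~GeV, so that $4\ln(M_Z/m_b)=11.78$. The
terms calculated in eq.~(\ref{main}) give
\begin{equation}
\begin{array}{c|ccc}
m_c/m_b&0.25&0.30&0.35\\ \hline
C&14.29&13.57&13.15\\
\bar\eta&1.0150&1.0146&1.0144
\end{array}
\end{equation}
The new term $C$ is larger than the short distance logarithm, and the result
depends little on the quark masses.

The uncalculated terms are suppressed by $\alpha_s/\pi$, by $\LQ^2/m_c^2$, or
by the product of $\LQ/m_c$, $1/N_c$ and $SU(3)$ violation. The term $C$
contributes $0.008$ to $\bar\eta$. Allowing a quarter of this for what has been
omitted gives
\begin{equation}\label{number}
\bar\eta=1.015\pm0.002 .
\end{equation}
The error is an estimate based on power counting and is not a bound. For a
given measured intercept and a given ${\cal F}(1)$, the value of $|V_{cb}|$ is
1.4\% lower than with $\eta_q=1$, and 0.8\% lower than with $\eta_q=1.0066$.
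The exclusive value of $|V_{cb}|$ is already below the inclusive one, so the
terms missing from Sirlin's factor move it further down.

The size of the difference between the charge states is indicated by
eq.~(\ref{large}). In the static limit $\Delta=m_b-m_c-U_q$, and so
\begin{equation}
U_d-U_u=(m_{D^{*+}}-m_{D^{*0}})-(m_{B^0}-m_{B^-})\simeq3.1~{\rm MeV}.
\end{equation}
This contributes $0.004$ to $\eta_d^2-\eta_u^2$, to be compared with
$\pi\alpha=0.023$, and leads to $\eta_d\simeq1.015$ and $\eta_u\simeq1.013$.
These two numbers are less secure than eq.~(\ref{number}), because other terms
of order $\alpha\LQ/m_c$ contribute to them. The valence part of all such terms
cancels in $\bar\eta$.

Eq.~(\ref{number}) refers to the observable in eq.~(\ref{def}), where $w$ is
found from the $D^*$ momentum and all photons are accepted. If photons with
energy above $x_{\rm max}\Delta/2$ are rejected,
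$(\alpha/2\pi)\int_{x_{\rm max}}^1f(x)\,dx$ must be subtracted from
$\bar\eta^2$, with $f$ from eq.~(\ref{spec}). Published spectra are obtained
with Monte Carlo simulations of photon emission, which can move events in $w$.
They have to be converted to the present definition before
eq.~(\ref{number}) is applied, and for this reason I do not quote a new world
average for $|V_{cb}|$. The most useful next step would be a calculation of the
terms of order $\alpha\alpha_s$. By the argument of Section 3, they too require
no hadronic input.

\end{document}
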